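\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SymMon}{\mathrm{SymMon}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\cA}{\mathcal{A}}
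\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Solid semiring categories from free objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman showed that nine classes of symmetric monoidal $\infty$-categories, among them the cocartesian, semiadditive, and additive ones, are the modules over explicit semiring $\infty$-categories. We give a short proof of the whole theorem. One lemma about internal Homs reduces every case to finding a free object on one generator. We find these objects by counting simplices in a nerve or by the Yoneda lemma. The argument also proves a tenth case, which Berman conjectured.
\end{abstract}

\section{Introduction}
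\noindent The $\infty$-category $\SymMon$ of small symmetric monoidal $\infty$-categories has a tensor product, and its commutative algebras are called \emph{semiring $\infty$-categories}. Such a semiring $\cR$ is \emph{solid} if the forgetful functor $\Mod_\cR\to\SymMon$ is fully faithful. It then singles out a class of symmetric monoidal $\infty$-categories, much as $\mathbb{Q}$ singles out the uniquely divisible abelian groups.

Write $\Fin$, $\Fin^\inj$, and $\Fin^\iso$ for the categories of finite sets with functions, injections, and bijections. Write $\Fin_\ast$ for finite sets with partial functions (equivalently, finite pointed sets), and $\Fin_\ast^\inj$ for finite sets with partial injections. Let $\Span(\Fin)$ be the $(2,1)$-category of spans of finite sets. All of these are symmetric monoidal under disjoint union, and $1$ denotes the singleton. The Burnside $\infty$-category $\Burn$ is the full subcategory of spectra on the finite sums of copies of $1=\mathbb{S}$, symmetric monoidal under direct sum.

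\begin{theorem}\label{Main}
Each $\cR$ in the table has a unique semiring structure with multiplicative unit $1$. This semiring is solid, and its modules are exactly the symmetric monoidal $\infty$-categories with the corresponding property $P$.
\begin{center}\upshape
\begin{tabular}{l l}
$\cR$ & $P$ \\ \hline
$\Fin^\iso$ & no condition \\
$\Fin^\inj$ & semi-cocartesian (the unit is initial) \\
$\Fin^{\inj,\op}$ & semi-cartesian (the unit is terminal) \\
$\Fin$ & cocartesian \\
$\Fin^\op$ & cartesian \\
$\Fin_\ast$ & cocartesian with a zero object \\
$\Fin_\ast^\op$ & cartesian with a zero object \\
$\Span(\Fin)$ & semiadditive \\
$\Burn$ & additive \\ \hline
$\Fin_\ast^\inj$ & the unit is a zero object
\end{tabular}
\end{center}
\end{theorem}

\begin{corollary}\label{Tensor}
There are equivalences of semiring $\infty$-categories
$$\Fin\otimes\Fin^\op\cong\Span(\Fin),\qquad \Fin\otimes\Fin^{\inj,\op}\cong\Fin_\ast,\qquad \Fin^\inj\otimes\Fin^{\inj,\op}\cong\Fin_\ast^\inj.$$
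\end{corollary}

\noindent The first nine rows are the main theorem of Berman's thesis \cite{Thesis}, stated at the start of its Chapter 2 and completed in its \S3.2.3. The first two formulas of the corollary are also his. The third formula, which is equivalent to the tenth row, is conjectured in \cite[\S2.2.2]{Thesis}; we know of no earlier proof.

\subsubsection*{Context}
\noindent Berman's proof runs along several lines. For $\Fin^\inj$ and $\Fin$, it computes $\Hom(\cR,\cC)$ for every $\cC$ using symmetric monoidal envelopes of $\infty$-operads. For $\Fin_\ast$ it uses a description of $\Fin\otimes-$ from \cite{Berman}. For $\Span(\Fin)$ it quotes Glasman's theorem that spans form the free semiadditive $\infty$-category \cite[A.1]{Glasman}. For $\Burn$ it classifies semiadditive Lawvere theories and uses enriched $\infty$-categories.

There are other proofs of individual rows. Berman later deduced the additive row from the semiadditive row and the idempotence of connective spectra among presentable $\infty$-categories \cite[5.2]{Lawvere}. Harpaz \cite{Harpaz} proved that spans of $m$-finite spaces form the free $m$-semiadditive $\infty$-category and deduced idempotence from this. His case $m=0$ is the semiadditive row, once the cocartesian row is known. For the relation between spans and commutative monoids, see also \cite{Cranch} and \cite[Appendix C]{BH}.

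We use none of these results. Like Harpaz, we deduce idempotence from freeness. We do so for all rows at once, by observing that $\Hom(\cA,\cB)$ has the property $P$ as soon as \emph{either} variable does. It is then enough to understand maps from $\cR$ to targets which already have $P$. The same observation lets us obtain the universal properties of $\Span(\Fin)$ and $\Burn$ from that of $\Fin_\ast$ in a few lines.

Several ingredients are known, although we include their proofs. The formula for coproducts in Lemma \ref{HomLemma} is the one in Fox's theorem \cite{Fox}; compare HA\footnote{HA stands for Lurie's \textit{Higher Algebra} \cite{HA}.} 2.4.3.19. Lemma \ref{FreeMonoid} is classical (HA 3.1.3.14), and its proof is a special case of the method of Chu and Haugseng \cite{CH}. The last two cases of Proposition \ref{Lifts} are due to Gepner, Groth, and Nikolaus \cite[\S2]{GGN}. Comparing spaces of spans with free commutative monoids is also Glasman's method. Barkan and Steinebrunner \cite{BS} study symmetric monoidal $\infty$-categories through nerves that are degreewise free, as we do in \S\ref{SecInj}. For ordinary categories whose unit is initial or zero, see Djament and Vespa \cite{DV}.

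\subsubsection*{Organization}
\noindent In \S\ref{SecSolid} we list the foundations we use and prove that free objects are solid. In \S\ref{SecFree} we show that each $\cR$ in the table is free.

\section{Semiring \texorpdfstring{$\infty$-}{infinity }categories}\label{SecSolid}
\subsection{Background}
\noindent We write $\Top$ for spaces, $\Cat$ for small $\infty$-categories, and $\cC^\iso$ for the maximal subgroupoid of $\cC$. If $\cD$ has finite products, a \emph{commutative monoid} in $\cD$ is a functor $A:\Fin_\ast\to\cD$ whose Segal maps $A(S)\to A(1)^S$ are equivalences. These maps are induced by the partial functions $S\to 1$ defined at exactly one point. Commutative monoids form an $\infty$-category $\CMon(\cD)$, and we put $\CMon_\infty=\CMon(\Top)$ and $\SymMon=\CMon(\Cat)$. The operation and unit of a symmetric monoidal $\infty$-category are always written $\oplus$ and $0$.

Besides basic category theory (limits, Kan extensions, and the Yoneda lemma), we use the following foundations.
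\begin{enumerate}
\item[(F1)] $\SymMon$ has a closed symmetric monoidal structure for which $\mathrm{Free}:\Cat^\times\to\SymMon^\otimes$ is symmetric monoidal \cite[5.1]{GGN}. The internal $\Hom(\cA,\cB)$ consists of symmetric monoidal functors and monoidal transformations, with pointwise $\oplus$. In particular $\Hom(\mathrm{Free}(K),\cB)\cong\Fun(K,\cB)$. Since $\SymMon$ is monadic over $\Cat$, its limits are computed in $\Cat$ and each of its objects is a colimit of free ones.
\item[(F2)] Let $u$ be a map from the tensor unit to $\cR$ such that $u\otimes\cR$ is an equivalence. Then $\cR$ has a unique commutative algebra structure with unit $u$. Its modules form the full subcategory of those $\cM$ for which $u\otimes\cM$ is an equivalence, and $\cR\otimes-$ is the reflection onto them (HA 4.8.2.4, 4.8.2.9, 4.8.2.10).
\item[(F3)] An $\infty$-category with finite products has a unique cartesian monoidal structure. Between two such, the $\infty$-category of symmetric monoidal functors is the $\infty$-category $\Fun^\times$ of functors preserving finite products (HA \S2.4.1). The dual statement holds for coproducts and $\Fun^\amalg$.
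\item[(F4)] The nerve $N:\Cat\to\Fun(\Delta^\op,\Top)$, given by $N_n\cC=\Fun([n],\cC)^\iso$, is fully faithful \cite{Rezk,JT}.
\item[(F5)] The functor $\Omega^\infty$ identifies connective spectra with the full subcategory $\Ab_\infty\subseteq\CMon_\infty$ of grouplike objects (HA 5.2.6.26). We need this only because $\Burn$ is defined using spectra.
\end{enumerate}
\noindent Our arguments are valid in any universe. In Proposition \ref{Lifts} we apply some of them in a larger one.

\subsection{Solid semirings}
\noindent Let $\cC\in\SymMon$. If $0$ is initial, there are natural maps $i_1:x\to x\oplus y$ and $i_2:y\to x\oplus y$, and $\cC$ is \emph{cocartesian} if they always exhibit a coproduct. The dual notion is \emph{cartesian}, and \emph{semiadditive} means both. In a semiadditive $\cC$, the \emph{shear map} $x\oplus x\to x\oplus x$ has as its components the first projection and the fold map. We call $\cC$ \emph{additive} if all shear maps are invertible, or equivalently if all the monoids $\pi_0\Map(y,x)$ are groups.

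Throughout, $P$ is one of the properties in Theorem \ref{Main}.

\begin{definition}
A symmetric monoidal $\infty$-category $\cR$ with an object $1$ is \emph{free for $P$} if it has $P$ and evaluation at $1$ is an equivalence $\Map_\SymMon(\cR,\cC)\to\cC^\iso$ for every $\cC$ which has $P$.
\end{definition}

\begin{lemma}\label{HomLemma}
If either $\cA$ or $\cB$ has $P$, then $\Hom(\cA,\cB)$ has $P$.
\end{lemma}

\begin{proposition}\label{Solid}
If $\cR$ is free for $P$, then it has a unique semiring structure with unit $1$. It is solid, and its modules are the symmetric monoidal $\infty$-categories which have $P$.
\end{proposition}

\begin{proof}[Proof of lemma]
Suppose $\cB$ has $P$. Then each $\Fun(K,\cB)$ has $P$, since this can be checked pointwise. Moreover, $P$ passes to limits in $\SymMon$: mapping spaces in a limit are limits of mapping spaces, and the projections preserve all the maps used to define $P$. By (F1), $\Hom(\cA,\cB)$ is a limit of objects $\Fun(K,\cB)$, so it has $P$.

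Now suppose $\cA$ has $P$, and put $\cH=\Hom(\cA,\cB)$. By the first paragraph, $\cE=\Hom(\cA,\cA)$ has $P$. Precomposition is a symmetric monoidal functor
$$\Phi:\cE\to\Hom(\cH,\cH),\qquad\Phi(\id_\cA)=\id_\cH.$$
We treat three properties. The others are conjunctions of these and their duals, for which one reverses the arrows.

\emph{The unit is initial.} Applying $\Phi$ to $0\to\id_\cA$ gives a monoidal transformation $\eta_z:0\to z$ on $\cH$. Since it is monoidal, $\eta_0\cong\id_0$. Naturality therefore gives a homotopy $f\cong f\eta_0\cong\eta_z$ from the identity of $\Map(0,z)$ to a constant map. So $0$ is initial in $\cH$.

\emph{Cocartesian.} Applying $\Phi$ to the fold map of $\id_\cA$ gives a monoidal transformation $\mu_z:z\oplus z\to z$ with $\mu_zi_1\cong\id_z\cong\mu_zi_2$. Since it is monoidal, $\mu_{x\oplus y}$ agrees with $\mu_x\oplus\mu_y$ after exchanging the middle summands. Hence
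$$\mu_{x\oplus y}(i_1\oplus i_2)\cong(\mu_xi_1)\oplus(\mu_yi_2)\cong\id_{x\oplus y}.$$
It follows that $(f,g)\mapsto\mu_z(f\oplus g)$ is inverse to the restriction map $\Map(x\oplus y,z)\to\Map(x,z)\times\Map(y,z)$. Indeed,
\begin{gather*}
\mu_z(f\oplus g)i_1\cong\mu_zi_1f\cong f,\qquad \mu_z(f\oplus g)i_2\cong\mu_zi_2g\cong g,\\
\mu_z(ki_1\oplus ki_2)\cong\mu_z(k\oplus k)(i_1\oplus i_2)\cong k\mu_{x\oplus y}(i_1\oplus i_2)\cong k.
\end{gather*}
Each step uses functoriality, naturality, or a homotopy independent of $f,g,k$. So these are homotopies between maps of spaces, and $\cH$ is cocartesian.

\emph{Additive.} By the previous case and its dual, $\cH$ is semiadditive. For $z\in\cH$, the symmetric monoidal functor $\Phi(-)(z):\cE\to\cH$ takes the shear map of $\id_\cA$ to the shear map of $z$. The latter is therefore invertible.
\end{proof}

\begin{proof}[Proof of proposition]
Let $u:\mathrm{Free}(\ast)\to\cR$ classify $1$, and suppose $\cM$ has $P$. For every $\cC\in\SymMon$, the lemma shows that $\Hom(\cM,\cC)$ has $P$. So restriction along $u\otimes\cM$ is an equivalence
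$$\Map(\cR\otimes\cM,\cC)\cong\Map(\cR,\Hom(\cM,\cC))\xrightarrow{\ \sim\ }\Hom(\cM,\cC)^\iso\cong\Map(\cM,\cC).$$
Thus $u\otimes\cM$ is an equivalence. Taking $\cM=\cR$, we see that (F2) applies. Hence $\cR$ is a semiring in a unique way, it is solid, and everything with $P$ is a module.

Conversely, let $\cM$ be a module. By (F2), $\Map(\cC,\Hom(\cR,\cM))\cong\Map(\cR\otimes\cC,\cM)\cong\Map(\cC,\cM)$, naturally in $\cC$. So $\cM\cong\Hom(\cR,\cM)$, which has $P$ by the lemma.
\end{proof}

\section{Free objects}\label{SecFree}
\subsection{The semiring \texorpdfstring{$\Fin^\iso$}{of bijections}}
\noindent For a finite set $X$, the groupoid $\Fin_{/X}^\iso$ of finite sets over $X$ is a commutative monoid under disjoint union. As a functor on $\Fin_\ast$, it sends $S$ to $\Fin_{/X\times S}^\iso$.

\begin{lemma}\label{FreeMonoid}
The singletons exhibit $\Fin_{/X}^\iso$ as the free commutative monoid on $X$ in $\Top$. In particular, $\Fin^\iso$ is free for the empty condition.
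\end{lemma}

\begin{proof}
Let $j:\mathcal{I}\to\Fin_\ast$ be the inclusion of the \emph{inert} maps, meaning those which send their domain of definition bijectively onto their target. Restriction makes $Q(T)=X^T$ a functor on $\mathcal{I}$. The Segal condition on a commutative monoid $A$ says that $Aj$ is right Kan extended from the object $1\in\mathcal{I}$. So the left Kan extension $j_!Q$ satisfies
$$\Nat(j_!Q,A)\cong\Nat(Q,Aj)\cong A(1)^X.$$
The space $(j_!Q)(S)$ is the classifying space of the category of finite sets $T$ equipped with a function to $X$ and a partial function $f$ to $S$, with compatible inert maps as morphisms. The objects with $f$ total span the groupoid $\Fin_{/X\times S}^\iso$. Its inclusion has a left adjoint, natural in $S$, which replaces $T$ by the domain of $f$. Therefore $j_!Q\cong\Fin_{/X}^\iso$.

For the last claim, take $X=1$ and $A=\cC^\iso$.
\end{proof}

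\subsection{The semirings \texorpdfstring{$\Fin^\inj$ and $\Fin_\ast^\inj$}{of injections and partial injections}}\label{SecInj}
\begin{proposition}\label{Injections}
$\Fin^\inj$ is free for the property that the unit is initial, and $\Fin_\ast^\inj$ is free for the property that the unit is a zero object.
\end{proposition}

\begin{proof}
Both categories have the stated property. Given a chain of partial injections $S_0\to\cdots\to S_n$, join each element to its image whenever that is defined. This divides $\coprod S_i$ into strands, each lying over a nonempty interval $[a,b]\subseteq[n]$. An isomorphism of chains is the same as a bijection of strands preserving intervals. By Lemma \ref{FreeMonoid}, $N_n\Fin_\ast^\inj$ is thus the free commutative monoid on the nonempty intervals. Likewise, $N_n\Fin^\inj$ is free on the intervals $[a,n]$.

These generators assemble into a pointed simplicial set $K$ with a map to $N\cR$:
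\begin{itemize}
\item for $\cR=\Fin^\inj$, take $K=\Delta^1$, pointed at $0$, and the edge $\emptyset\to 1$;
\item for $\cR=\Fin_\ast^\inj$, take $K=\Delta^2/\Delta^{\{0,2\}}$ and the triangle $\emptyset\to 1\to\emptyset$.
\end{itemize}
In both cases, an $n$-simplex of $K$ other than the basepoint is a monotone map $\alpha$ which takes the value $1$. It is determined by the interval $\alpha^{-1}(1)$, and it is sent to the single strand over that interval. So $N\cR$ is obtained from $K$ by applying the left adjoint of $\CMon_\infty\to\Top_\ast$ in each degree.

The nerve preserves products, so by (F4) it embeds $\SymMon$ fully faithfully in $\Fun(\Delta^\op,\CMon_\infty)$. Hence
$$\Map_\SymMon(\cR,\cC)\cong\Map_{\Fun(\Delta^\op,\Top_\ast)}(K,N\cC).$$
Consider the fiber of evaluation at $1$ over an object $x\in\cC$. In the first case it is $\Map(0,x)$. In the second it is the fiber of the composition map $\Map(0,x)\times\Map(x,0)\to\Map(0,0)$ over $\id_0$. Each is contractible when $\cC$ has the stated property.
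\end{proof}

\subsection{The semirings \texorpdfstring{$\Fin$, $\Fin_\ast$, $\Span(\Fin)$, and $\Burn$}{with coproducts}}
\noindent We handle these four together, using the following data.
\begin{center}
\begin{tabular}{l l l l}
$P$ & $\cR$ & $\cV$ & admissible functors preserve \\ \hline
cocartesian & $\Fin$ & $\Top$ & (no condition) \\
cocartesian with zero & $\Fin_\ast$ & $\Top_\ast$ & the terminal object \\
semiadditive & $\Span(\Fin)$ & $\CMon_\infty$ & finite products \\
additive & $\Burn$ & $\Ab_\infty$ & finite products
\end{tabular}
\end{center}
In each row $\cR$ has $P$, and there is a fully faithful functor $\iota:\cR\to\cV$ with two properties. The object $\iota(1)$ corepresents the forgetful functor $U:\cV\to\Top$, and the image of $\iota$ consists of the finite coproducts of copies of $\iota(1)$.

Only the third row needs comment. The mapping space from $X$ to $Y$ in $\Span(\Fin)$ is $\Fin_{/X\times Y}^\iso$. It takes disjoint unions in either variable to products, so $\Span(\Fin)$ is semiadditive. Put $\iota(X)=\Fin_{/X}^\iso$, with spans acting by pullback and composition; both operations preserve disjoint unions. By Lemma \ref{FreeMonoid}, $\iota(X)$ is free on $X$. On mapping spaces, $\iota$ is therefore the map $\Fin_{/X\times Y}^\iso\to(\Fin_{/Y}^\iso)^X$ which takes fibers over $X$, and this is an equivalence.

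\begin{definition}
Fix a row, and call a functor to $\Top$ or $\cV$ \emph{admissible} if it preserves the limits in the last column. The row \emph{has unique lifts} if, for every $\cC$ with $P$, composition with $U$ is an equivalence from the $\infty$-category of admissible functors $\cC\to\cV$ to that of admissible functors $\cC\to\Top$.
\end{definition}

\noindent Since $U$ is conservative and preserves products, a functor $h$ into $\cV$ is admissible if and only if $Uh$ is.

\begin{lemma}\label{Yoneda}
If a row has unique lifts, then evaluation at $1$ is an equivalence $\Fun^\amalg(\cR,\cC)\to\cC$ for every $\cC$ with $P$. In particular, $\cR$ is free for $P$.
\end{lemma}

\begin{proof}
Given $c\in\cC$, lift $\Map(c,-)$ to $h:\cC\to\cV$. The functor $\Map_\cV(\iota r,h(-))$ is corepresented by $c$ when $r=1$, and hence by $c^{\amalg n}$ when $r=1^{\amalg n}$. By the Yoneda lemma, there is $F_c\in\Fun^\amalg(\cR,\cC)$ with $F_c(1)\cong c$ and a natural equivalence
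$$\Map_\cC(F_cr,d)\cong\Map_\cV(\iota r,hd).$$
This proves essential surjectivity.

Let $G\in\Fun^\amalg(\cR,\cC)$. Since $\cR$ and $\cC$ both have $P$, the functor $G$ preserves the limits in the last column. So $hG$ is admissible, and so is $\iota$, because $U\iota\cong\Map(1,-)$. The equivalence above, uniqueness of lifts, and the Yoneda lemma give in turn
$$\Nat(F_c,G)\cong\Nat(\iota,hG)\cong\Nat\bigl(\Map(1,-),\Map(c,G(-))\bigr)\cong\Map(c,G(1)).$$
By construction, the composite is evaluation at $1$. To prove full faithfulness, it remains to see that every $G$ is equivalent to some $F_c$. Take $c=G(1)$. The transformation $F_c\to G$ corresponding to $\id_c$ is invertible at $1$, hence at every finite coproduct of copies of $1$, as required.

The last claim follows from (F3).
\end{proof}

\begin{proposition}\label{Lifts}
All four rows have unique lifts.
\end{proposition}

\begin{proof}
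In the first row, $U$ is the identity.

In the second, $\Fun(\cC,\Top_\ast)$ is the $\infty$-category of functors $\cC\to\Top$ under the constant functor $\ast\cong\Map(0,-)$. By the Yoneda lemma, $\ast$ is initial among admissible functors, which proves the claim. So Lemma \ref{Yoneda} is now available for $\Fin_\ast$.

In the third row, let $\cD=\Fun^\times(\cC,\Top)$. By (F3) this is $\Hom(\cC,\Top^\times)$, so it is semiadditive by Lemma \ref{HomLemma}. Exchanging variables identifies the admissible functors $\cC\to\CMon_\infty$ with $\CMon(\cD)$. For any $A:\Fin_\ast\to\cD$ with $A(\emptyset)\cong 0$, the composite
$$\coprod_SA(1)\to A(S)\to\prod_SA(1)$$
is given by the identity matrix, so it is an equivalence. Thus $A$ is a commutative monoid if and only if it preserves finite coproducts. By the second row, evaluation at $1$ is an equivalence
$$\CMon(\cD)=\Fun^\amalg(\Fin_\ast,\cD)\xrightarrow{\ \sim\ }\cD.$$

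In the fourth row, $\cD$ is additive by Lemma \ref{HomLemma}. A commutative monoid in $\cD$ preserves coproducts, so its addition is the fold map. The map $(a,b)\mapsto(a,a+b)$ is then a shear map of $\cD$, and is invertible. So every admissible functor $\cC\to\CMon_\infty$ lands in $\Ab_\infty$, and the claim follows from the third row.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Solid}, it suffices to show that each $\cR$ is free for its property. Lemma \ref{FreeMonoid} does this for $\Fin^\iso$, and Proposition \ref{Injections} for $\Fin^\inj$ and $\Fin_\ast^\inj$. Lemma \ref{Yoneda} and Proposition \ref{Lifts} do it for $\Fin$, $\Fin_\ast$, $\Span(\Fin)$, and $\Burn$. The automorphism $(-)^\op$ of $\SymMon$ exchanges each property with its dual, which gives the other three rows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Tensor}]
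Let $\cR$ and $\cR'$ be free for $P$ and $P'$. Then $\cR\otimes\cR'$ is a module over each, so it has both properties. If $\cC$ has both, then $\Map(\cR\otimes\cR',\cC)\cong\Map(\cR',\cC)\cong\cC^\iso$. So $\cR\otimes\cR'$ is free for the conjunction of $P$ and $P'$. In each of the three cases, that conjunction is a row of the table. Free objects are unique, and so are their semiring structures.
\end{proof}

\subsubsection*{Semiring 1-categories}
\noindent The version of Theorem \ref{Main} for ordinary symmetric monoidal categories follows too, with $\cR$ replaced by its homotopy category $h\cR$. Indeed, $h\cR$ has $P$, and $\Map(h\cR,\cC)\cong\Map(\cR,\cC)$ for every symmetric monoidal 1-category $\cC$. So $h\cR$ is free for $P$ among 1-categories. The internal Hom of symmetric monoidal 1-categories is the one in (F1), so Lemma \ref{HomLemma} and the proof of Proposition \ref{Solid} apply unchanged.

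\end{document}
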